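\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\hcal}{\mathcal H}
\newcommand{\fr}{\mathbf e}
\newcommand{\ddb}{i\partial\bar\partial}

\title[Log Riemann surfaces are almost balanced]{A short proof that log Riemann surfaces are almost balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Sun and S.~Sun proved that the $L^2$ embedding of a hyperbolic log Riemann surface by the $k$-th power of an ample line bundle is almost $\frac23$-balanced: the squared norm of its center of mass is $O(k^{-3/2}(\log k)^{121})$. We give a short elementary proof, which also lowers the exponent $121$ to $5/2$. It rests on an exact formula that expresses the center of mass of the model cusp as a second difference. With this formula the neck region needs no separate analysis.
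\end{abstract}

\maketitle

\section{Introduction}

Quantization leads from canonical K\"ahler metrics to algebro-geometric stability. If a polarized manifold has a metric of constant scalar curvature, then $L^2$ orthonormal sections of high powers of the polarization define nearly balanced projective embeddings. This is the starting point of Donaldson's work \cite{Don}. For a metric with cusps along a divisor, the divisor has to be counted in the balancing condition. J.~Sun and S.~Sun \cite{SS} established the corresponding result for Riemann surfaces, and combined it with \cite{SSun} to deduce logarithmic K-semistability at cone angle zero. The purpose of this paper is to give a simpler proof of their estimate.

We begin with the notation. For a curve $X\subset\C\PP^N$, a finite subset $D\subset X$ and $\lambda\in[0,1]$, the \emph{$\lambda$-center of mass} $\mu(X,D,\lambda)$ is the trace-free part of the Hermitian matrix
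$$\lambda\int_X\frac{ZZ^*}{|Z|^2}\,\omega_{FS}+(1-\lambda)\sum_{[Z]\in D}\frac{ZZ^*}{|Z|^2},$$
where $\omega_{FS}\in c_1(\mathcal O(1))$. We measure it in the Hilbert--Schmidt norm $\|\cdot\|_2$.

Now let $(X,D)$ be a \emph{log Riemann surface}, that is, a compact Riemann surface with $d$ distinct marked points, and assume $d>\chi(X)$. Let $L$ be a line bundle of degree $l>0$. Then $X\setminus D$ has a complete metric $\omega$ of constant negative curvature and area $2\pi l$, and $L$ has a singular Hermitian metric $h$ with curvature current $\omega$. Let $\hcal_k$ be the space of $L^2$ holomorphic sections of $L^k$; these are the holomorphic sections that vanish on $D$. For large $k$, an orthonormal basis of $\hcal_k$ defines an embedding $\Phi_k:X\to\C\PP^{N_k}$, unique up to a unitary transformation.

\begin{theorem}\label{main}
For every log Riemann surface $(X,D)$ with $d>\chi(X)$ and every ample line bundle $L$ on $X$, we have, as $k\to\infty$,
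$$\big\|\mu\big(\Phi_k(X),\Phi_k(D),\tfrac23\big)\big\|_2^2=O\big(k^{-3/2}(\log k)^{5/2}\big).$$
\end{theorem}

The main theorem of \cite{SS} is this statement with $(\log k)^{121}$ in place of $(\log k)^{5/2}$.

Let us explain the idea of the proof. As in \cite{SS}, the main problem is on the punctured disc. There the center of mass is diagonal, with one entry $\mu_n$ for each monomial $z^n$, and one has to show that $\mu_n+\frac12\delta_{n1}$ is close to $1$. In \cite{SS} three ranges of $n$ are treated by three methods. Large $n$ are handled by the Bergman kernel expansion, and small $n$ by piecewise rational approximation. The neck, where $n$ is comparable to $\sqrt k$, is handled by approximation with a theta function, a parity cancellation and an identity derived from the heat equation. We prove instead the exact formula
$$\mu_n+\tfrac12\delta_{n1}-1=Q(n+1)-2Q(n)+Q(n-1)$$
for an explicit sequence $Q$. It comes from the trapezoid rule, whose endpoint weight $\frac12$ accounts for the value $\lambda=\frac23$. The formula already contains the necessary cancellation. A termwise bound on the second derivative of $Q$ then gives a single estimate, valid for all $n$.

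The passage from the disc to $X$ is also shorter. We compare the two Bergman kernels using a Poincar\'e series and the maximum principle. A $C^0$ comparison is enough, because an integration by parts moves both derivatives onto a function pulled back from projective space. The center of mass is then, up to a negligible error, a Hermitian form of rank $O(\sqrt{k\log k})$ and operator norm $O(k^{-1}\log k)$. We do not use the asymptotic expansion of the Bergman kernel, H\"ormander's estimate, or a special basis of $\hcal_k$. Beyond elementary analysis, we need only the uniformization of $X\setminus D$, the standard description of its cusps, and Poisson summation.

Section \ref{sec-model} treats the punctured disc, and Section \ref{sec-general} proves Theorem \ref{main}.

Several ingredients come from earlier work. The reduction to the numbers $\mu_n$, the recentered variable $u$ in \eqref{Pj} and the integration by parts behind \eqref{sym} are from \cite{SS}. The method of that paper was extended to certain higher dimensional pairs in \cite{Sun2}. Poisson summation was applied to the model kernel by J.~Sun \cite{Sun1}, and Lemma \ref{outer} is a version of his estimate. Comparisons between the Bergman kernels of a cusp and of its model, of the same kind as Proposition \ref{compare}, were obtained by other methods in \cite{SS,Sun1} and by Auvray--Ma--Marinescu \cite{AMM1,AMM2}. Such comparisons reduce the problem to the model, but do not estimate $\mu_n$. The Poincar\'e series for the kernel goes back to Petersson. See \cite{AM} for its use in estimates on surfaces with cusps, and \cite{Sun3,ILMM} for recent general versions. We include proofs of everything we need from these papers. To our knowledge, the second difference formula and the resulting uniform estimate, Theorem \ref{model}, are new.

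\section{Calculation on the model cusp}\label{sec-model}

Let $m\geq15$ be a real number and put $\nu=m-1$. The letters $C$ and $c$ denote positive constants, independent of $m$ and of all indices and variables. On the punctured unit disc write $z=e^{-\zeta}$ with $\zeta=t/2+i\theta$, so that $t=\log|z|^{-2}$. The Poincar\'e metric of curvature $-2$ is $\omega_0=t^{-2}dt\wedge d\theta$, and $\ddb F=t^2F''\omega_0$ for a function $F(t)$. Thus a line bundle with a holomorphic frame $\fr$ satisfying $|\fr|^2=t^m$ has curvature $m\omega_0$. For integers $a\geq1$ put
$$\sigma_a=\Big(\frac{a^\nu}{2\pi\Gamma(\nu)}\Big)^{1/2}z^a\fr,\qquad g_a(t)=\frac{a^\nu t^{\nu-1}e^{-at}}{\Gamma(\nu)}.$$
Then $|\sigma_a|^2\omega_0=g_a\,dt\wedge d\theta/2\pi$, and $g_a$ is a probability density on $(0,\infty)$ with mean $\nu/a$ and variance $\nu/a^2$. So the $\sigma_a$ are orthonormal. Their density of states is
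$$\rho_0=\sum_{a\geq1}|\sigma_a|^2=\frac{\nu}{2\pi}R,\qquad\text{where}\quad R=\frac{t^m\phi}{\Gamma(m)},\quad \phi(t)=\sum_{a\geq1}a^\nu e^{-at}.$$

For each $t$, the numbers $p_a=|\sigma_a|^2/\rho_0=a^\nu e^{-at}/\phi$ form a probability distribution on the positive integers. Its mean is $M=-(\log\phi)'$, its variance is $V=(\log\phi)''$, and
\begin{equation}\label{ode}
p_a'=(M-a)p_a=\sum_b(b-a)p_ap_b .
\end{equation}
The induced Fubini--Study form is $V\,dt\wedge d\theta/2\pi$, so the numbers to be estimated are
$$\mu_a=\int_0^\infty p_aV\,dt .$$
For fixed $m$, comparison with an integral shows that $|\phi^{(j)}|$ has order $t^{-m-j}$ as $t\to0$. As $t\to\infty$, the quantities $M-1$, $V$ and $p_a-\delta_{a1}$ decay exponentially. Hence $\mu_a$ is finite, $p_a(0+)=0$, $p_a(\infty)=\delta_{a1}$, and $p_a'$ tends to zero at both ends.

For integers $n\geq0$ define
$$Q(n)=\frac12\sum_{1\leq a<n<b}(n-a)(b-n)(b-a)J_{ab},\qquad J_{ab}=\int_0^\infty p_ap_b\,dt .$$

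\begin{lem}\label{identity}
All $Q(n)$ are finite, and for $n\geq1$,
$$\mu_n+\tfrac12\delta_{n1}-1=Q(n+1)-2Q(n)+Q(n-1).$$
\end{lem}

\begin{proof}
Let $f(y)=(1-|y-n|)_+$. By \eqref{ode} we have $p_n''=((M-n)^2-V)p_n$, while $\sum_b(b-n)^2p_b=(M-n)^2+V$. So $2Vp_n=\sum_b(b-n)^2p_np_b-p_n''$, and integration gives
\begin{equation}\label{sym}
\mu_n=\sum_{a<b}(b-a)J_{ab}\cdot(b-a)\frac{f(a)+f(b)}2 .
\end{equation}
Next let $F(a)=\int_a^\infty f$, which vanishes for integers $a>n$. By \eqref{ode},
$$\Big(\sum_aF(a)p_a\Big)'=\sum_{a<b}(b-a)\big(F(a)-F(b)\big)p_ap_b .$$
Integrating over $(0,\infty)$, we get
\begin{equation}\label{flow}
1-\tfrac12\delta_{n1}=F(1)=\sum_{a<b}(b-a)J_{ab}\int_a^bf .
\end{equation}
Thus \eqref{sym} is what one gets by applying the trapezoid rule to each integral in \eqref{flow}. With $\psi(y)=\frac12(y-a)_+(b-y)_+$, the error of that rule is given by
$$(b-a)\frac{f(a)+f(b)}2+2\psi(n)=\int_a^bf+\psi(n-1)+\psi(n+1),$$
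as one checks in the cases $a<n<b$, $n\in\{a,b\}$ and $n\notin[a,b]$. Multiply by $(b-a)J_{ab}$ and sum. All terms are nonnegative, and we obtain
$$\mu_n+2Q(n)=1-\tfrac12\delta_{n1}+Q(n-1)+Q(n+1).$$
Since $Q(0)=Q(1)=0$, finiteness follows by induction.
\end{proof}

To bound the second difference we replace $n$ by a real variable. For $x>0$, $u\in\R$ and $j\in\Z$ put
\begin{equation}\label{Pj}
P_j(x,u)=\frac{(1+j/x)_+^\nu\,e^{-jt}}{\sum_{r\in\Z}(1+r/x)_+^\nu\,e^{-rt}}\qquad\text{if }\ t:=u+\frac\nu x>0,
\end{equation}
and $P_j(x,u)=0$ otherwise. For fixed $u$ this is a $C^2$ function of $x$. Indeed $\nu>2$, and as $t\downarrow0$ the denominator has order $t^{-m}$, while its first two $x$-derivatives are $O(t^{-m-1})$ and $O(t^{-m-2})$. So $P_j$ and its first two derivatives tend to zero there.

From now on $\alpha<0<\beta$ are integers. The product $P_\alpha P_\beta$ vanishes for $x\leq|\alpha|$, and we extend it by zero to $x\leq0$. Since $P_j(n,u)=p_{n+j}(t)$, we have
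\begin{equation}\label{QP}
Q(n)=\frac12\sum_{\alpha<0<\beta}|\alpha|\beta(\beta-\alpha)\int_\R(P_\alpha P_\beta)(n,u)\,du .
\end{equation}
In the next two lemmas $x>0$ is fixed, and only indices greater than $-x$ contribute. For such indices put
$$\Delta_{jr}=\frac{(r-j)^2}{(x+j)(x+r)}=\frac{x+r}{x+j}+\frac{x+j}{x+r}-2 .$$
The second expression shows that $\Delta_{0j}\leq\Delta_{\alpha\beta}$ for $\alpha\leq j\leq\beta$.

\begin{lem}\label{overlap}
We have $\displaystyle\int_\R P_\alpha P_\beta\,du\leq\frac{C}{\beta-\alpha}\,(1+\nu\Delta_{\alpha\beta})^{-7}$.
\end{lem}

\begin{proof}
Let $N=\beta-\alpha\geq2$ and $j=\lfloor N/2\rfloor$, so that $j(N-j)\geq N^2/5$. Then
$$1\geq P_{\alpha+j}P_{\beta-j}=\Big(1+\frac{j(N-j)}{(x+\alpha)(x+\beta)}\Big)^\nu P_\alpha P_\beta\geq\Big(1+\frac{\nu\Delta_{\alpha\beta}}{70}\Big)^{14}P_\alpha P_\beta,$$
by Bernoulli's inequality and $\nu\geq14$. So $\sqrt{P_\alpha P_\beta}\leq C(1+\nu\Delta_{\alpha\beta})^{-7}$. On the other hand, where $t>0$ we have $P_\alpha/P_\beta=e^{N(u-u_0)}$ with $u_0$ independent of $u$. Hence
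$$\sqrt{P_\alpha P_\beta}\leq\frac{\sqrt{P_\alpha P_\beta}}{P_\alpha+P_\beta}=\frac1{2\cosh(N(u-u_0)/2)},$$
and the right side has integral $\pi/N$ over $\R$. Multiply the two bounds and integrate.
\end{proof}

\begin{lem}\label{second}
We have
$$S(x):=\sum_{\alpha<0<\beta}|\alpha|\beta(\beta-\alpha)\int_\R\big|\partial_x^2(P_\alpha P_\beta)\big|\,du\leq C\frac{x^2}{\nu^2}.$$
\end{lem}

\begin{proof}
The numerator in \eqref{Pj} is $e^{\ell_j(x)-ju}$, where $\ell_j=\nu(\log(1+j/x)-j/x)$. We compute
$$x\ell_j'=\nu\Delta_{0j},\qquad x^2|\ell_j''|=\nu\Delta_{0j}\Big(2+\frac x{x+j}\Big)\leq\nu\Delta_{0j}(4+\Delta_{0j}).$$
So $x^2((\ell_j')^2+|\ell_j''|)\leq2\Lambda_j$, where $\Lambda_j=(1+\nu\Delta_{0j})^2$. Writing $\langle\cdot\rangle$ for the average with respect to the distribution $(P_r)$, we have, where $t>0$,
$$\partial_x\log P_j=\ell_j'-\langle\ell'\rangle,\qquad\partial_x^2\log P_j=\ell_j''-\langle\ell''\rangle-\langle(\ell')^2\rangle+\langle\ell'\rangle^2 .$$
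Since $\langle\ell'\rangle^2\leq\langle(\ell')^2\rangle$, it follows that
$$x^2\big|\partial_x^2(P_\alpha P_\beta)\big|\leq C\sum_r(\Lambda_\alpha+\Lambda_\beta+\Lambda_r)P_\alpha P_\beta P_r .$$

Group the triples $(\alpha,\beta,r)$ according to their minimum $\alpha'<0$ and their maximum $\beta'>0$. Within a group, $|\alpha|\beta(\beta-\alpha)\leq(\beta'-\alpha')^3$, and each $\Lambda$ is at most $(1+\nu\Delta_{\alpha'\beta'})^2$. The sum of $P_\alpha P_\beta P_r$ over the group is at most $3P_{\alpha'}P_{\beta'}$, because the two extremes can be placed in three ways and the remaining factor sums to at most $1$. Dropping the primes and using Lemma \ref{overlap}, we obtain
$$x^2S(x)\leq C\sum_{-x<\alpha<0<\beta}(\beta-\alpha)^2(1+\nu\Delta_{\alpha\beta})^{-5}.$$
Put $\kappa=x/\sqrt\nu$. There are fewer than $N$ pairs with $\beta-\alpha=N$. For each of them, with $y=N/\kappa$,
$$\nu\Delta_{\alpha\beta}\geq\frac{\nu N^2}{x(x+N)}\geq\frac{y^2}{1+y}\geq y-1 .$$
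Therefore $x^2S(x)\leq C\sum_{N\geq1}N^3\min\{1,(\kappa/N)^5\}\leq C\kappa^4=Cx^4/\nu^2$.
\end{proof}

\begin{theorem}\label{model}
For all $n\geq1$ we have $|\mu_n+\frac12\delta_{n1}-1|\leq Cn^2/m^2$.
\end{theorem}

\begin{proof}
The second difference at $n$ of a $C^2$ function is the integral of its second derivative against $(1-|x-n|)_+$. Apply this to each $P_\alpha P_\beta$ in \eqref{QP}, with $u$ fixed. It gives $|Q(n+1)-2Q(n)+Q(n-1)|\leq\sup_{|x-n|<1}S(x)$. Now use Lemmas \ref{identity} and \ref{second}.
\end{proof}

In the rest of the paper $m$ is large. Away from the puncture we use the Lipschitz formula
\begin{equation}\label{lip}
\frac1{\Gamma(m)}\sum_{a\geq1}a^\nu e^{-aw}=\sum_{n\in\Z}(w+2\pi in)^{-m},\qquad\operatorname{Re}w>0,
\end{equation}
which is Poisson summation for the function $y\mapsto y_+^\nu e^{-wy}$. Put $t_0=(m/\log m)^{1/2}$.

\begin{lem}\label{outer}
For $0<t\leq t_0$ and $j=0,1,2$ we have $|(t\partial_t)^j(R-1)|\leq Cm^{-10}$.
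\end{lem}

\begin{proof}
By \eqref{lip}, $R-1=\sum_{n\neq0}(1+2\pi in/t)^{-m}$. After applying $(t\partial_t)^j$, the $n$-th term has modulus at most
$$2m^2\Big(1+\frac{4\pi^2n^2}{t_0^2}\Big)^{-m/2}\leq\frac{2m^2t_0^2}{n^2}\Big(1+\frac{4\pi^2\log m}m\Big)^{1-m/2}\leq\frac{Cm^{3-2\pi^2}}{n^2}.$$
Sum over $n$.
\end{proof}

We now cut off the model, so that it can be transplanted to a surface. Fix $T\geq1$ and a smooth function $\xi(t)\in[0,1]$ that equals $0$ for $t\leq T$ and $1$ for $t\geq T+1$. Constants may depend on these choices. Define $\tilde\rho$, $\tilde\omega$ and $W(t)$ by
\begin{equation}\label{tilde}
\tilde\rho=\frac\nu{2\pi}R^{\xi},\qquad2\pi\tilde\omega=m\omega_0+\ddb\log\tilde\rho,\qquad\tilde\rho^{-1}\tilde\omega=\Big(\frac m\nu+W\Big)\omega_0 .
\end{equation}
From the definitions,
$$\frac m\nu+W=\frac{m+t^2(\xi\log R)''}{\nu R^\xi},\qquad\frac{p_aV}{g_a}=\frac{m+t^2(\log R)''}{\nu R}.$$
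These two functions agree for $t\geq t_0$. For $t\leq t_0$, both are $m/\nu+O(m^{-10})$ by Lemma \ref{outer}. In particular $\tilde\omega>0$, and
\begin{equation}\label{gW}
g_aW=p_aV-\Big(\frac m\nu+O(m^{-10})\Big)g_a\qquad\text{on }(0,\infty).
\end{equation}
Note also that $W=0$ for $t\leq T$. Put
$$\lambda_a=\int_T^\infty g_aW\,dt+\tfrac12\delta_{a1},\qquad\eta_a=\int_T^\infty g_a\,dt,\qquad a_0=\Big\lceil\frac{4\nu}{t_0}\Big\rceil=O\big(\sqrt{m\log m}\big).$$

\begin{prop}\label{eigen}
We have $|\lambda_a|\leq C\eta_a\,m^{-1}\log m$ for $a\leq a_0$, and $|\lambda_a|\leq C\eta_a\,m^{-10}$ for $a>a_0$.
\end{prop}

\begin{proof}
By Chebyshev's inequality, $g_a$ has mass at least $\frac12$ in $[\nu/(2a),2\nu/a]$. For $a\leq a_0$ this interval lies in $(T,\infty)$, so $\eta_a\geq\frac12$. By \eqref{gW} and Theorem \ref{model},
$$\lambda_a=\big(\mu_a+\tfrac12\delta_{a1}-1\big)-\nu^{-1}+O(m^{-10})=O(m^{-1}\log m).$$

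For $a>a_0$ write $g_a=be^{-(a-a_0)t}g_{a_0}$, where $b=(a/a_0)^\nu$. The density $g_{a_0}$ has mass at least $\frac12$ in $[T,t_0/2]$. Also $\int g_{a_0}|W|\,dt\leq\mu_{a_0}+2\leq C$, by \eqref{gW} and Theorem \ref{model}. Hence
$$\eta_a\geq\tfrac12be^{-(a-a_0)t_0/2},\qquad\int_{t_0}^\infty g_a|W|\,dt\leq Cbe^{-(a-a_0)t_0}\leq Ce^{-t_0/2}\eta_a .$$
Finally $\int_T^{t_0}g_a|W|\,dt\leq Cm^{-10}\eta_a$.
\end{proof}

\section{The general case}\label{sec-general}

Let $Y=X\setminus D$, and let $\omega_0$ now denote the multiple of $\omega$ with curvature $-2$. By Gauss--Bonnet, the curvature of $L^k$ is
$$k\omega=m\omega_0,\qquad m=\frac{2kl}{d-\chi(X)}.$$
We use $\omega_0$ as the volume form in the $L^2$ norm, which does not change $\Phi_k$. For an orthonormal basis $\{s_j\}$ of $\hcal_k$, let $K=\sum s_j\otimes\bar s_j$ be the Bergman kernel, and put $\rho_k=\sum|s_j|^2$ and $\omega_k=\Phi_k^*\omega_{FS}$. Then $\int_X\omega_k=kl-d$, and $2\pi\omega_k=m\omega_0+\ddb\log\rho_k$ on $Y$.

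Write $Y=\HH/G$, where $\HH=\{\operatorname{Re}\zeta>0\}$, and put $t=2\operatorname{Re}\zeta$. We recall the standard description of the cusps. For a given $q\in D$ we may choose the uniformization so that the stabilizer $G_q$ of the cusp is generated by $\zeta\mapsto\zeta+2\pi i$. For some $T_0\geq1$, every element of $G\setminus G_q$ maps $\{t>T_0\}$ into $\{t\leq T_0\}$. Then $z=e^{-\zeta}$ is a coordinate on a disc $\{t>T_0\}\cup\{q\}$ in $X$, and we take $T_0$ so large that these $d$ discs are disjoint. We fix $T=256\,T_0$.

On each disc, $h^k$ and the weight $t^m$ have the same curvature current. So $L^k$ has a holomorphic frame $\fr$ there with $|\fr|^2=t^m$. The pull-back of $L^k$ to $\HH$ has such a frame for the same reason. After multiplication by a constant of modulus one, it agrees with the pull-back of $\fr$ on $\{t>T_0\}$, and we denote it by $\fr$ as well. All the notation of Section \ref{sec-model} now applies near each $q$. We extend $\tilde\rho$ by $\nu/2\pi$ and $W$ by $0$ to the rest of $Y$, and define $\tilde\omega$ so that \eqref{tilde} holds on all of $Y$.

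On $\HH\times\HH$ put
$$K_\HH(\zeta,\zeta')=\frac\nu{2\pi}\,\frac{\fr(\zeta)\otimes\overline{\fr(\zeta')}}{(\zeta+\bar\zeta')^m},\qquad v(\zeta,\zeta')=\frac{\sqrt{tt'}}{|\zeta+\bar\zeta'|}\leq2\sqrt{\frac t{t'}},$$
so that $|K_\HH|=\frac\nu{2\pi}v^m$. If $w$ identifies $\HH$ with the unit disc and $w(\zeta')=0$, then $v^2=1-|w|^2$ and $\omega_0=(1-|w|^2)^{-2}i\,dw\wedge d\bar w$. Thus $v$ is a decreasing function of the distance, and $\int_\HH v^{2r}\omega_0=2\pi/(r-1)$ for $r>1$. The next lemma is classical.

\begin{lem}\label{poincare}
We have $K(\cdot,\zeta')=\sum_{\gamma\in G}\gamma^*K_\HH(\cdot,\zeta')$.
\end{lem}

\begin{proof}
Since $|K_\HH(\cdot,\zeta')|$ is integrable on $\HH$, the series converges absolutely in $L^1(Y)$, and so locally uniformly, to an integrable holomorphic section on $Y$. Its Laurent series at a cusp has no term $z^a\fr$ with $a\leq0$, because $\int^\infty t^{m/2-2}e^{-at/2}dt$ diverges for such $a$. So the sum lies in $\hcal_k$. Every $s\in\hcal_k$ has bounded pointwise norm, so its inner product with the sum unfolds to $\int_\HH\langle s,K_\HH(\cdot,\zeta')\rangle\,\omega_0$. Write $s$ as a holomorphic function of $w$ times $K_\HH(\cdot,\zeta')$. The mean value property and $\int_\HH v^{2m}\omega_0=2\pi/\nu$ show that this integral equals $s(\zeta')$.
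\end{proof}

\begin{prop}\label{compare}
The function $f_k=\log(\rho_k/\tilde\rho)$ extends smoothly to $X$, and $\sup_X|f_k|\leq Ce^{-cm}$.
\end{prop}

\begin{proof}
Let $Y_r$ be the complement in $Y$ of the cusp regions $\{t>r\}$. The injectivity radius on $Y_m$ is at least $c/m$. So if $\zeta$ lies over $Y_m$, the discs of radius $c/m$ about the points $\gamma\zeta$ are disjoint. On each of them $v(\cdot,\zeta')$ varies by a bounded factor. Hence $\sum_\gamma v(\gamma\zeta,\zeta')^4\leq Cm^2\int_\HH v^4\omega_0\leq Cm^2$, and for any $\zeta'$ and any $v_0\in(0,1)$,
\begin{equation}\label{tail}
\sum_{\gamma:\ v(\gamma\zeta,\zeta')\leq v_0}|K_\HH(\gamma\zeta,\zeta')|\leq Cm^3v_0^{m-4}.
\end{equation}

Over the compact set $Y_{T+1}$ there is a fixed $v_0<1$ such that $v(\gamma\zeta,\zeta)\leq v_0$ for all $\gamma\neq1$. So $\rho_k=\frac\nu{2\pi}(1+O(e^{-cm}))$ on $Y_{T+1}$. In a cusp we have $f_k=\xi\log(\rho_k/\rho_0)+(1-\xi)\log(2\pi\rho_k/\nu)$. It therefore remains to study $\rho_k/\rho_0$ for $t\geq T$.

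By \eqref{lip}, the terms with $\gamma\in G_q$ in Lemma \ref{poincare} add up to the model kernel $\sum\sigma_a\otimes\bar\sigma_a$. Write
$$K-\sum_a\sigma_a\otimes\bar\sigma_a=z\bar z'E(z,\bar z')\,\fr\otimes\bar\fr .$$
All $s_j$ and $\sigma_a$ vanish at $q$, so $E$ is holomorphic on the bidisc. For $t,t'\geq T$ and $\gamma\notin G_q$ we have $v(\gamma\zeta,\zeta')\leq2\sqrt{T_0/T}=\frac18$. So \eqref{tail} gives
\begin{equation}\label{E}
(tt')^{m/2}|zz'E(z,\bar z')|\leq\varepsilon:=Cm^38^{-m}\qquad\text{for }T\leq t,t'\leq m .
\end{equation}

Suppose $T\leq t\leq m$. Choose an integer $a$ with $m\leq at\leq2m$. Since $\Gamma(m)\leq m^\nu$, we get $R\geq t(at)^\nu e^{-at}/\Gamma(m)\geq e^{-2m}$. Thus $|\rho_k-\rho_0|\leq\varepsilon\leq\varepsilon e^{2m}R$.

Suppose $t\geq m$. By \eqref{E} at $t=t'=m$ and the maximum principle in each variable, $|E(z,\bar z)|\leq\varepsilon e^mm^{-m}$. Since $R\geq t^me^{-t}/\Gamma(m)$, we get $|\rho_k-\rho_0|=t^me^{-t}|E|\leq\varepsilon e^mR$.

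As $e^2<8$, in both cases $\rho_k/\rho_0=1+O(e^{-cm})$. Finally, $\rho_k/\rho_0-1$ is a constant multiple of $E(z,\bar z)/\sum_aa^\nu|z|^{2a-2}$, which is smooth at $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the Hermitian form on $\hcal_k$ given by
$$A(s)=\int_XH_s\,\omega_k+\frac12\sum_{q\in D}H_s(q),\qquad H_s=\frac{|s|^2}{\rho_k}.$$
The trace-free part of its matrix in the basis $\{s_j\}$ is $\frac32\mu(\Phi_k(X),\Phi_k(D),\frac23)$. Taking the trace-free part is an orthogonal projection that kills scalars, so it suffices to bound $\|A-\frac m\nu I\|_2$.

Let $\|s\|=1$. Then $H_s$ is the pull-back of $|\sum b_jZ_j|^2/|Z|^2$ for a unit vector $(b_j)$, and so
\begin{equation}\label{hess}
0\leq H_s\leq1,\qquad-2\pi\omega_k\leq\ddb H_s\leq2\pi\omega_k .
\end{equation}
Indeed, by unitary invariance it is enough to check this at $[1:0:\dots:0]$. There, in affine coordinates, the complex Hessian is $|\sum_{j\geq1}b_jdw_j|^2-|b_0|^2|dw|^2$, and $2\pi\omega_{FS}$ corresponds to $|dw|^2$.

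By Proposition \ref{compare}, $\tilde\omega=\omega_k-\frac1{2\pi}\ddb f_k$ is a smooth form on $X$ with total mass $kl-d$, and we have seen that it is nonnegative. Stokes' theorem and \eqref{hess} give
$$\Big|\int_XH_s(\omega_k-\tilde\omega)\Big|=\frac1{2\pi}\Big|\int_Xf_k\,\ddb H_s\Big|\leq kl\sup|f_k| .$$
Moreover $|s|^2/\tilde\rho=e^{f_k}H_s=H_s+O(e^{-cm})$. After decreasing $c$, we obtain
\begin{equation}\label{replace}
A(s)=\int_X\frac{|s|^2}{\tilde\rho}\,\tilde\omega+\frac12\sum_{q\in D}\frac{|s|^2}{\tilde\rho}(q)+O(e^{-cm}),
\end{equation}
uniformly in $s$.

Near each $q$ expand $s=\sum_{a\geq1}c_{q,a}\sigma_a$. Then $(|s|^2/\tilde\rho)(q)=|c_{q,1}|^2$. The function $W$ is rotation invariant and supported in the regions $\{t\geq T\}$. So \eqref{tilde}, \eqref{replace} and Parseval's identity on circles give
$$A(s)-\frac m\nu=\sum_{q,a}\lambda_a|c_{q,a}|^2+O(e^{-cm}),\qquad\sum_{q,a}\eta_a|c_{q,a}|^2\leq\|s\|^2=1 .$$
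Let $B(s)=\sum_q\sum_{a\leq a_0}\lambda_a|c_{q,a}|^2$. This is a Hermitian form of rank at most $da_0$. By Proposition \ref{eigen}, $B$ has operator norm $O(m^{-1}\log m)$, and $A-\frac m\nu I-B$ has operator norm $O(m^{-10})$. Since $\dim\hcal_k=O(m)$, we conclude that
$$\Big\|A-\frac m\nu I\Big\|_2^2\leq Ca_0\Big(\frac{\log m}m\Big)^2+Cm^{-19}\leq Cm^{-3/2}(\log m)^{5/2}.$$
As $m$ is a fixed positive multiple of $k$, the theorem follows.
\end{proof}

\end{document}
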